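\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\reg}{Reg}
\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\newcommand{\rest}{\mathbin\upharpoonright}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\redO}{\mathrel{\hookrightarrow_1}}
\newcommand{\redB}{\mathrel{\hookrightarrow_B}}
\newcommand{\redM}{\mathrel{\hookrightarrow_{BM}}}
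\newcommand{\nredB}{\mathrel{\not\hookrightarrow_B}}
\newcommand{\nredM}{\mathrel{\not\hookrightarrow_{BM}}}

\title{Patterns of fake reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Borel-reducibility order on the relations $=_S$ of equality modulo nonstationary subsets of $S\s\kappa$ can be prescribed. Given a preorder on the pieces of a stationary partition of $\kappa$, there is a cofinality-preserving extension in which this preorder decides, for all stationary $X$ and $T$, whether $=_X$ reduces to $=_T$. In particular, every pattern of reductions between cofinalities is consistent, and no large cardinals are needed. This settles a question of Asper\'o, Hyttinen, Kulikov and Moreno for every uncountable $\kappa=\kappa^{<\kappa}$.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$.

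For $S\s\kappa$ and $\lambda\in[2,\kappa]$, two elements $x,y$ of $\lambda^\kappa$ are related by $=^\lambda_S$ iff $\{\alpha\in S\mid x(\alpha)\neq y(\alpha)\}$ is nonstationary. We write $=_S$ for $=^\kappa_S$. In generalized descriptive set theory, these relations serve as yardsticks for the isomorphism relations of first-order theories \cite{FHK,HKM}, and a basic problem is to determine how they compare with one another. Fernandes, Moreno and Rinot isolated a combinatorial source of reductions between them.

\begin{defn}[\cite{FMR}] Let $X,T\s\kappa$ be stationary. Then \emph{$X$ $\mathfrak f$-reflects to $T$} iff there are a stationary $T'\s T$ and a filter $\mathcal F_\alpha$ over each $\alpha\in T'$ such that:
\begin{enumerate}
\item for every club $C\s\kappa$, $\{\alpha\in T'\mid C\cap\alpha\notin\mathcal F_\alpha\}$ is nonstationary;
\item for every stationary $Y\s X$, $\{\alpha\in T'\mid Y\cap\alpha\in\mathcal F_\alpha^+\}$ is stationary.
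\end{enumerate}
The reflection is \emph{with $\diamondsuit$} iff there is $\langle A_\alpha\mid\alpha\in T'\rangle$ such that (2) remains true with the added demand $Y\cap\alpha=A_\alpha$.
\end{defn}

The filters need not extend the club filters; when they do not, the reflection is called \emph{fake}. See Subsection~\ref{notation} for the notation in the next statement.

\begin{fact}[{\cite[Lemma~2.8 and Theorem~2.14]{FMR}}]\label{fmr}
If $X$ $\mathfrak f$-reflects to $T$, then ${=_X}\redO{=_T}$. If it does so with $\diamondsuit$, then ${\le^X}\redO{\s^T}$.
\end{fact}

Earlier work describes the two ends of the range of possibilities, and a few points in between.
\begin{itemize}
\item In $\mathsf L$, the relations $=_S$ with $S$ stationary are all bireducible \cite{HK,FMR0}. At the other end, it is consistent that there is no Baire measurable reduction of $=^2_X$ to $=_T$ for any disjoint stationary $X$ and $T$ \cite[\S6]{FMR}.
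\item Stationary reflection yields reductions from smaller cofinalities to larger ones, at the price of large cardinals \cite{FHK,AHKM}. Question~2.12 of \cite{AHKM} asks whether the cofinalities can form a strictly increasing chain. A positive answer for $\kappa=\omega_2$ was derived from the consistency of Martin's Maximum in \cite[Theorem~E]{FMR}.
\end{itemize}

The methods behind the two ends do not combine. The diamond principles that produce fake reflection to $T$ make \emph{every} stationary set reflect to $T$. The non-reductions are obtained by adding Cohen subsets of $\kappa$ last, and this destroys the filter sequences one might wish to keep.

Our main result allows reductions to be created and forbidden selectively, and computes the entire resulting hierarchy. Call $\langle S_i\mid i<\theta\rangle$ a \emph{stationary partition} iff it partitions $\kappa$ into stationary sets and, for every stationary $X\s\kappa$, the set
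$$\sigma(X):=\{i<\theta\mid X\cap S_i\text{ is stationary}\}$$
is nonempty. The last demand is automatic if $\theta<\kappa$. For $\theta=\kappa$ it says that the diagonal union of the pieces contains a club, so it persists to extensions in which $\kappa$ is regular.

\begin{thma} Suppose that $\langle S_i\mid i<\theta\rangle$ is a stationary partition, $\theta\le\kappa$, and $\preceq$ is a preorder on $\theta$. There is a ${<}\kappa$-distributive $\kappa^+$-cc notion of forcing that preserves stationary subsets of $\kappa$, and in whose extension the following are equivalent for all stationary $X,T\s\kappa$:
\begin{enumerate}
\item for every $i\in\sigma(X)$ there is $j\in\sigma(T)$ with $i\preceq j$;
\item $X$ $\mathfrak f$-reflects with $\diamondsuit$ to $T$;
\item $X$ $\mathfrak f$-reflects to $T$;
\item ${\le^X}\redO{\s^T}$;
\item ${=_X}\redO{=^2_T}$;
\item ${=^2_X}\redM{=_T}$.
\end{enumerate}
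\end{thma}

Note that $X$ and $T$ range over all stationary sets of the extension. Applying the theorem to the partition by cofinalities, we find that reflexivity and transitivity are the only constraints on the reductions between them.

\begin{thmb} For every preorder $\preceq$ on $\reg(\kappa)$, there is a cofinality-preserving extension in which, for all $\mu,\nu\in\reg(\kappa)$:
\begin{itemize}
\item if $\mu\preceq\nu$, then ${=_{\kappa\cap\cof(\mu)}}\redO{=^2_{\kappa\cap\cof(\nu)}}$;
\item if $\mu\npreceq\nu$, then ${=^2_{\kappa\cap\cof(\mu)}}\nredM{=_{\kappa\cap\cof(\nu)}}$.
\end{itemize}
\end{thmb}

The usual ordering answers the question from \cite{AHKM} for every $\kappa$, with no large cardinals. The reverse ordering is just as consistent, although stationary reflection never goes in that direction. One may also prescribe the degree structure as a whole.

\begin{thmc} For every nonempty partial order of size at most $\kappa$, there is a cofinality-preserving extension in which the Borel-reducibility degrees of the relations $=_S$, $S\s\kappa$, form a copy of its lattice of downward closed sets. In particular, they may form any finite distributive lattice with more than one element.
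\end{thmc}

The kind of reduction used in Theorem~C makes no difference, for a reason that requires no forcing.

\begin{thmd} For all stationary $X,T\s\kappa$ and $\lambda,\lambda'\in[2,\kappa]$, if ${=^\lambda_X}\redM{=^{\lambda'}_T}$, then ${=^\lambda_X}\redO{=^{\lambda'}_T}$.
\end{thmd}

Our filters are the tail filters of generic ladders, and they are made to capture clubs by iterated club shooting. This is how strong club guessing is forced in \cite{FK}; compare also the forcing of full reflection in \cite{JS}. For non-reduction we use the idea, from \cite[Chapter~4]{FHK} and \cite[\S5]{FMR}, of regarding one Cohen set both as a stationary set and as a set about to be killed. The ingredient that reconciles the two is the notion of a \emph{path}, a hereditary relative of the witnesses to membership in the ideal $I[\kappa-X]$ of \cite{FMR}, and thus of Shelah's approachability. Paths allow us to rebuild the generic from any stage onwards while keeping a given ordinal inside all later clubs.

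\subsection{Organization of this paper}
Theorem~D is proved in Section~\ref{seclip}. Section~\ref{secpaths} introduces paths, and Section~\ref{secposet} defines the forcing. Section~\ref{secrebuild} contains the main construction. In Section~\ref{secapp} we derive Theorems A, B and C.

\subsection{Notation and conventions}\label{notation}
The space $\lambda^\kappa$ has the basic open sets $N_s:=\{x\mid s\s x\}$, for $s\in\lambda^{<\kappa}$. A set is comeager iff it includes the intersection of $\kappa$ many dense open sets. A map is Baire measurable iff preimages of open sets are open modulo a meager set. It is $1$-Lipschitz iff $x\rest\alpha=y\rest\alpha$ always implies $f(x)\rest\alpha=f(y)\rest\alpha$. We write $\redO$, $\redB$ and $\redM$ for the existence of a $1$-Lipschitz, Borel and Baire measurable reduction, respectively. For $x,y\in\kappa^\kappa$, $x\le^Xy$ means that $\{\alpha\in X\mid x(\alpha)>y(\alpha)\}$ is nonstationary, and $\s^X$ is the restriction of $\le^X$ to $2^\kappa$. The characteristic function of $Y$ is $\chi_Y$.

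The set of infinite regular cardinals below $\kappa$ is $\reg(\kappa)$. For a set of ordinals $e$, $\acc(e):=\{\delta\in e\mid\sup(e\cap\delta)=\delta>0\}$ and $\nacc(e):=e\setminus\acc(e)$. By a \emph{closed set} we mean a bounded subset of $\kappa$ that contains the supremum of each of its nonempty subsets. Limit ordinals count as even. In a notion of forcing, $q\le p$ means that $q$ extends $p$.

\section{Lipschitz reductions}\label{seclip}

Theorem~D is an immediate consequence of the following.

\begin{thm}\label{lip} Suppose that $X,T\s\kappa$ are stationary and that $f:\lambda^\kappa\to(\lambda')^\kappa$ is a Baire measurable map such that $x=_Xy$ implies $f(x)=_Tf(y)$. Then there is a $1$-Lipschitz $g:\lambda^\kappa\to(\lambda')^\kappa$ with $g(x)=_Tf(x)$ for every $x$.
\end{thm}
\begin{proof} As the range has a base of size $\kappa$, there are dense open sets $U_i$, $i<\kappa$, such that $f$ is continuous on $B:=\bigcap_{i<\kappa}U_i$. The set $B$ is dense, and so is the open set $\bigcap_{i\le\alpha}U_i$ for each $\alpha<\kappa$. Thus, for $s\in\lambda^{\alpha+1}$, we may fix $s^*\supseteq s$ in $\lambda^{<\kappa}$ such that $N_{s^*}\s\bigcap_{i\le\alpha}U_i$ and $y\mapsto f(y)(\alpha)$ is constant on $N_{s^*}\cap B$. Denote the constant value by $v(s)$.

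Given $x$, define $\langle s_i\mid i<\kappa\rangle$ as follows. Let $s_0:=\emptyset$, take unions at limit stages, and, writing $\alpha_i:=\dom(s_i)$, let $s_{i+1}:=(s_i{}^\frown x(\alpha_i))^*$. Then $C:=\{\alpha_i\mid i<\kappa\}$ is a club, and $y:=\bigcup_{i<\kappa}s_i$ is an element of $B$ that agrees with $x$ on $C$. Put
$$g(x)(\alpha):=\begin{cases}v(s_i{}^\frown x(\alpha_i)),&\text{if }\alpha=\alpha_i;\\0,&\text{if }\alpha\notin C.\end{cases}$$
For every $\alpha$, the steps of the recursion with $\alpha_i<\alpha$ depend only on $x\rest\alpha$, so $g$ is $1$-Lipschitz. Finally, $g(x)$ agrees with $f(y)$ on $C$, and $f(y)=_Tf(x)$.
\end{proof}

\section{Paths}\label{secpaths}

From now on, $\langle S_i\mid i<\theta\rangle$ and $\preceq$ are as in Theorem~A. Put $S_\theta:=\emptyset$. For $\delta\in S_i$ and $\alpha\in S_j$, write $\delta\trianglelefteq\alpha$ iff $i\preceq j$. This is a preorder on $\kappa$.

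Fix an increasing continuous sequence $\langle\A_\delta\mid\delta<\kappa\rangle$ of sets of size ${<}\kappa$ with union $[\kappa]^{<\kappa}$, such that $\A_\delta$ includes $[\delta]^{<\omega}$ and is closed under finite unions and under intersections with intervals $[\varepsilon,\varepsilon')$ for $\varepsilon,\varepsilon'<\delta$. To get one, enumerate $[\kappa]^{<\kappa}$ and close off the initial segments. Note that if $M$ is an elementary submodel of some $H_\chi$ containing this sequence, and $M\cap\kappa=\delta<\kappa$, then $M\cap[\kappa]^{<\kappa}=\A_\delta$.

\begin{defn} A \emph{mark at $\delta$} is either $0$, or $1$, or, if $\delta$ is a nonzero limit ordinal, a pair $(c,A)$ of subsets of $\delta$ with $\sup(c)=\delta$. A \emph{frame} is a function $F$, defined on a subset of $\kappa$, such that $F(\delta)$ is a set of marks at $\delta$.
\end{defn}

The mark $0$ is a blank. The mark $1$ will place $\delta$ in a Cohen set, and a mark $(c,A)$ will supply a ladder and a guess at $\delta$.

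\begin{defn}\label{path} Let $F$ be a frame. By recursion on $\alpha<\kappa$, an \emph{$F$-path to $\alpha$} is a closed set $e\s\dom(F)$ with $\max(e)=\alpha$ such that, for every $\delta\in e$:
\begin{itemize}
\item[(P1)] if $\delta\in\nacc(e)$, then $\cf(\delta)=\omega$ and $F(\delta)\s\{0\}$;
\item[(P2)] $e\cap\varepsilon\in\A_\delta$ for all $\varepsilon<\delta$;
\item[(P3)] if $(c,A)\in F(\delta)$, then $c\setminus e$ is bounded in $\delta$;
\item[(P4)] if $1\in F(\delta)$, then $\delta\trianglelefteq\alpha$;
\item[(P5)] if $\delta<\alpha$, then $e$ includes an $F$-path to $\delta$.
\end{itemize}
A closed set or a club is \emph{$F$-admissible} iff it includes an $F$-path to each of its elements. A nonempty closed set $e$ is \emph{plain} iff it satisfies (P2) and every element of $\nacc(e)$ has cofinality $\omega$.
\end{defn}

Clause (P4) is the only way in which $\preceq$ enters the definition of our forcing.

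\begin{lemma}\label{basic} Let $F$ and $F'$ be frames.
\begin{enumerate}
\item If $e$ is an $F$-path to $\alpha$ and $\varepsilon<\alpha$, then so is $e\setminus(\varepsilon+1)$.
\item If $e$ is an $F$-path and $F'(\delta)\s F(\delta)\cup\{0\}$ for all $\delta\in e$, then $e$ is an $F'$-path.
\item If $e$ is plain and $F(\delta)\s\{0\}$ for all $\delta\in e$, then $e$ is an $F$-path.
\item If $D$ is an $F$-admissible club and $\alpha\in\acc(D)$, then $D$ includes an $F$-path $e$ to $\alpha$ with $\alpha\in\acc(e)$.
\end{enumerate}
\end{lemma}
\begin{proof} The first three clauses follow by induction on $\max(e)$. For (1), use the closure properties of $\A_\delta$ and the fact that $\min(e\setminus(\varepsilon+1))\in\nacc(e)$. For (3), the initial segments of $e$ witness (P5).

(4) Take any $F$-path to $\alpha$ inside $D$. If $\alpha$ is not an accumulation point of it, then $\cf(\alpha)=\omega$ and $F(\alpha)\s\{0\}$. By (P1), every element of $\nacc(D)$ has these two properties as well. So choose a cofinal subset of $\nacc(D)\cap\alpha$ of order-type $\omega$, add $\alpha$ to it, and appeal to (3).
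\end{proof}

We shall produce plain sets in the following way.

\begin{lemma}\label{plain} Suppose that $\langle\delta_i\mid i\le\tau\rangle$ is increasing and continuous, $\cf(\delta_i)=\omega$ whenever $i$ is zero or a successor, and $\{\delta_{i'}\mid i'\le i\}\in\A_{\delta_{i+1}}$ for all $i<\tau$. Then $\{\delta_i\mid i\le\tau\}$ is plain.\qed
\end{lemma}

\section{Forcing a pattern}\label{secposet}

For every nonzero $\beta<\kappa^+$, fix a surjection $h_\beta:\kappa\to\beta$, with $h_\beta(0)=\beta-1$ in case $\beta$ is a successor. Let $b_\beta(\delta)$ denote the set of even ordinals in $h_\beta[\delta]$. If $\beta<\eta<\kappa^+$, then $b_\beta(\delta)\s b_\eta(\delta)$ for club many $\delta$.

The forcing is an iteration of length $\kappa^+$. Even stages add a generic assignment of marks. Odd stages add a fast club that is admissible for the marks added so far. An odd stage also chooses an index $k\le\theta$, and kills the part of the latest Cohen set that lies in $S_k$. The choice $k=\theta$ kills nothing.

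\begin{defn}\label{poset} We define $\PP_\eta$ by recursion on $\eta\le\kappa^+$. A condition is a function $p$ with $\dom(p)\in[\eta]^{<\kappa}$ satisfying the following.
\begin{enumerate}
\item For even $\gamma\in\dom(p)$, $p(\gamma)$ is a function $l^p_\gamma$ whose domain is an ordinal below $\kappa$, and each value $l^p_\gamma(\delta)$ is a mark at $\delta$.
\item For odd $\iota\in\dom(p)$, $p(\iota)$ is a triple $(k^p_\iota,d^p_\iota,\dot C^p_\iota)$ such that:
\begin{enumerate}
\item $k^p_\iota\le\theta$, $d^p_\iota$ is a closed set, and $\dot C^p_\iota$ is a nice $\PP_\iota$-name that every condition forces to be closed and unbounded in $\kappa$;
\item for all $\delta\in d^p_\iota$ and $\gamma\in b_\iota(\delta)$, $\gamma\in\dom(p)$ and $\delta\in\dom(l^p_\gamma)$;
\item $d^p_\iota$ is admissible for the frame $F^p_\iota(\delta):=\{l^p_\gamma(\delta)\mid\gamma\in b_\iota(\delta)\}$;
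\item there is no $\delta\in d^p_\iota\cap S_{k^p_\iota}$ with $l^p_{\iota-1}(\delta)=1$.
\end{enumerate}
\end{enumerate}
Let $q\le p$ iff $\dom(q)\supseteq\dom(p)$, $l^q_\gamma\supseteq l^p_\gamma$ for all even $\gamma\in\dom(p)$, and, for all odd $\iota\in\dom(p)$, $k^q_\iota=k^p_\iota$, $d^q_\iota$ end-extends $d^p_\iota$, and
$$q\rest\iota\Vdash_{\PP_\iota} d^q_\iota\setminus d^p_\iota\s\dot C^p_\iota\ \ \&\ \ \dot C^q_\iota\s\dot C^p_\iota.$$
Put $\PP:=\PP_{\kappa^+}$.
\end{defn}

If $p\in\PP_\eta$, $\beta<\eta$ and $r\le p\rest\beta$ in $\PP_\beta$, then $r\cup(p\rest[\beta,\eta))$ is a condition extending both $r$ and $p$. So $\PP_\beta$ is a complete suborder of $\PP_\eta$.

\begin{defn}\label{limit} Let $\vec p=\langle p_n\mid n<\tau\rangle$ be a decreasing sequence in $\PP_\eta$ of limit length $\tau<\kappa$, and let $\beta\le\eta$. Put $a:=\bigcup_n\dom(p_n)\setminus\beta$. For even $\gamma\in a$ and odd $\iota\in a$, let $l_\gamma:=\bigcup_nl^{p_n}_\gamma$, let $d_\iota:=\bigcup_nd^{p_n}_\iota$, and let $k_\iota$ be the common value of the $k^{p_n}_\iota$.

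We say that $\vec p$ \emph{converges to $\delta$ above $\beta$} iff $\delta$ is a limit ordinal, each $l_\gamma$ has domain $\delta$, and each $d_\iota$ is a cofinal subset of $\delta$. In this case, a \emph{base} is a lower bound $r\in\PP_\beta$ for $\langle p_n\rest\beta\mid n<\tau\rangle$ such that $\delta\in\dom(l^r_\gamma)$ whenever $\gamma\in b_\iota(\delta)\cap\beta$ for some odd $\iota\in a$.

Given a base $r$ and a mark $m_\gamma$ at $\delta$ for each even $\gamma\in a$, the corresponding \emph{limit} of $\vec p$ is the function $q$ on $\dom(r)\cup a$ defined by
$$q\rest\beta:=r,\qquad q(\gamma):=l_\gamma\cup\{(\delta,m_\gamma)\},\qquad q(\iota):=(k_\iota,d_\iota\cup\{\delta\},\dot C_\iota),$$
where $\dot C_\iota$ is a nice name for $\bigcap_n\dot C^{p_n}_\iota$.
\end{defn}

\begin{lemma}\label{limitlemma} Let $q$ be a limit as above. Suppose that, for every odd $\iota\in a$, $\PP_\iota$ is ${<}\kappa$-distributive and:
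\begin{itemize}
\item[(i)] $d_\iota\cup\{\delta\}$ includes an $F^q_\iota$-path to $\delta$;
\item[(ii)] $\delta\notin S_{k_\iota}$ or $l^q_{\iota-1}(\delta)\neq1$.
\end{itemize}
Then $q$ is a condition extending every $p_n$.
\end{lemma}
\begin{proof} Let $\iota\in a$ be odd. Each $\gamma\in b_\iota(\delta)$ lies in $b_\iota(\delta')$ for some $\delta'\in d_\iota$, so either $\gamma<\beta$ or $\gamma\in a$. This gives Clause~(2b) of Definition~\ref{poset}, and shows that $F^q_\iota(\delta)$ is defined. Distributivity ensures that $\dot C_\iota$ names a club. Clauses (2c) and (2d) hold at $\delta$ by (i) and (ii), and are inherited from the $p_n$ below $\delta$.

By induction on $\iota$, $q\rest\iota$ extends every $p_n\rest\iota$. So it forces that $\dot C^{p_n}_\iota$ includes $d_\iota\setminus d^{p_n}_\iota$. The latter is cofinal in $\delta$, hence $q\rest\iota$ forces $\delta\in\dot C^{p_n}_\iota$ as well.
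\end{proof}

Call a condition $p$ \emph{$\delta$-clean} iff $\delta$ is a limit ordinal, each $l^p_\gamma$ has domain $\delta+1$ and value $0$ at $\delta$, and each $d^p_\iota$ has maximum $\delta$.

\begin{lemma}\label{clean} For every $\eta\le\kappa^+$:
\begin{enumerate}
\item for all $p\in\PP_\eta$, $a\in[\eta]^{<\kappa}$ and $\varepsilon<\kappa$, there are $\delta>\varepsilon$ of cofinality $\omega$ and a $\delta$-clean $q\le p$ in $\PP_\eta$ with $a\s\dom(q)$;
\item $\PP_\eta$ is ${<}\kappa$-distributive and preserves stationary subsets of $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof} We argue by induction on $\eta$, the case $\eta=0$ being trivial.

\begin{claim}\label{chain} Suppose that $\langle q_i\mid i<\tau\rangle$ is a decreasing sequence in $\PP_\eta$ of limit length $\tau<\kappa$, each $q_i$ is $\delta_i$-clean, and the $\delta_i$ increase to $\delta$. If $\cf(\delta)=\omega$, or if $\{\delta_i\mid i<\tau\}\cup\{\delta\}$ is plain, then the sequence has a $\delta$-clean lower bound with domain $\bigcup_i\dom(q_i)$.
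\end{claim}
\begin{proof} The sequence converges to $\delta$ above $0$. Let $q$ be its limit with all marks equal to $0$. Then (ii) of Lemma~\ref{limitlemma} is clear. If $\iota\in\dom(q_{i_0})$ is odd, then $F^q_\iota(\delta)\s\{0\}$, and, for every $i\ge i_0$, $\delta_i\in d_\iota$ and $F^q_\iota(\delta_i)\s\{0\}$. By Lemma~\ref{basic}(3), either $\{\delta\}$ or $\{\delta_i\mid i_0<i<\tau\}\cup\{\delta\}$ witnesses (i).
\end{proof}

To prove (1), we distinguish four cases.

$\br$ If $\eta=\gamma+1$ with $\gamma$ even, then extend $p\rest\gamma$ to a $\delta$-clean condition for a large enough $\delta$, and pad the last coordinate with zeros.

$\br$ Suppose that $\eta=\iota+1$ with $\iota$ odd. We may assume that $\iota\in\dom(p)$, say $p(\iota)=(k,d,\dot C)$. Choose a decreasing sequence $\langle q_n\mid n<\omega\rangle$ in $\PP_\iota$ below $p\rest\iota$, with $q_n$ being $\delta_n$-clean, such that $\delta_0>\max\{\varepsilon,\sup(d)\}$, $a\cap\iota\s\dom(q_0)$, $b_\iota(\delta_n)\s\dom(q_{n+1})$, and $q_{n+1}$ forces that $\dot C$ meets $(\delta_n,\delta_{n+1})$. Let $\delta:=\sup_n\delta_n$, and let $q$ be the lower bound given by the claim. It forces $\delta\in\dot C$, and $l^q_\gamma(\delta)=0$ for all $\gamma\in b_\iota(\delta)$, so $\{\delta\}$ is a path. Thus $q\cup\{(\iota,(k,d\cup\{\delta\},\dot C))\}$ is as sought.

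$\br$ If $\cf(\eta)\ge\kappa$, then $\dom(p)\cup a$ is bounded in $\eta$, and the induction hypothesis applies.

$\br$ Suppose that $\eta$ is a limit ordinal and $\tau:=\cf(\eta)<\kappa$. Fix an increasing continuous sequence $\langle\eta_i\mid i<\tau\rangle$ cofinal in $\eta$. We build a decreasing sequence of $\delta_i$-clean conditions $q_i\in\PP_{\eta_i}$ with $q_i\le p\rest\eta_i$ and $a\cap\eta_i\s\dom(q_i)$, where $\delta_0>\varepsilon$ and the $\delta_i$ are as in Lemma~\ref{plain}. At a successor stage, apply the induction hypothesis to $q_i\cup(p\rest[\eta_i,\eta_{i+1}))$. At limit stages, and at the end, use the claim. This yields a clean $q\le p$ with $a\s\dom(q)$. Repeating the procedure $\omega$ times and applying the claim once more, we get a $\delta$-clean such condition with $\cf(\delta)=\omega$.

To prove (2), let $\langle\mathcal D_i\mid i<\kappa\rangle$ be dense open sets. By (1), Lemma~\ref{plain} and the claim, below any condition there is a decreasing sequence $\langle q_i\mid i<\kappa\rangle$ such that $q_i$ is $\delta_i$-clean, $q_{i+1}\in\mathcal D_i$, and the $\delta_i$ enumerate a club. This gives distributivity. Given a name $\dot C$ for a club, we may also have $q_{i+1}$ force that $\dot C$ meets $(\delta_i,\delta_{i+1})$. Any stationary set contains $\delta_i$ for some nonzero limit $i$, and then $q_i$ forces $\delta_i\in\dot C$.
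\end{proof}

\begin{lemma} $\PP$ has the $\kappa^+$-cc.
\end{lemma}
\begin{proof} By $\kappa^{<\kappa}=\kappa$ and the $\Delta$-system lemma, among any $\kappa^+$ conditions there are two that have the same $l_\gamma$, $k_\iota$ and $d_\iota$ at all common coordinates. To extend both, take their union, using a name for the intersection of the two clubs at each common odd coordinate.
\end{proof}

So $\PP$ preserves cofinalities. Fix a $\PP$-generic $G$ over $V$, and let $G_\beta:=G\cap\PP_\beta$. Every subset of $H_\kappa$ in $V[G]$ belongs to $V[G_\beta]$ for some $\beta<\kappa^+$. From now on, $l^G_\gamma$, $k^G_\iota$ and $D_\iota$ denote the generic function, index and club at the respective coordinates. For nonzero $\beta<\kappa^+$, define a frame on $\kappa$ by
$$F_\beta(\delta):=\{l^G_\gamma(\delta)\mid\gamma\in b_\beta(\delta)\}.$$
For odd $\iota$, the club $D_\iota$ is $F_\iota$-admissible. By density, every club of $V[G_\iota]$ includes a tail of $D_\iota$.

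\begin{lemma}\label{admissible} In $V[G]$, for every nonzero $\beta<\kappa^+$, every club in $\kappa$ includes an $F_\beta$-admissible club.
\end{lemma}
\begin{proof} Given a club $E$, pick an odd $\iota>\beta$ with $E\in V[G_\iota]$. Some tail of $D_\iota$ consists of points $\delta\in E$ with $b_\beta(\delta)\s b_\iota(\delta)$. By Lemma~\ref{basic}(1) and (2), this tail is $F_\beta$-admissible.
\end{proof}

\section{Rebuilding the generic along a path}\label{secrebuild}

For $\beta<\kappa^+$, let $Q_\beta:=\{p\in\PP\mid p\rest\beta\in G_\beta\}$. We use two standard facts.
\begin{itemize}
\item[(Q1)] If $p\in Q_\beta$ and $\mathcal D\in V$ is dense below $p$, then $p$ has an extension in $\mathcal D\cap Q_\beta$. Indeed, the restrictions to $\beta$ of the extensions of $p$ in $\mathcal D$ are dense below $p\rest\beta$.
\item[(Q2)] By distributivity, every sequence of fewer than $\kappa$ conditions belongs to $V$. If they all lie in $G_\beta$, then they have a lower bound in $G_\beta$.
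\end{itemize}

The next theorem uses a path supplied by $G$ to build a condition that agrees with $G$ below $\beta$, but may disagree with it from $\beta$ on.

\begin{thm}\label{rebuild} Work in $V[G]$. Let $0<\beta<\kappa^+$, $p\in Q_\beta$ and $j<\theta$. Let $T\s S_j$ be stationary, and let $\dot C\in V$ be a $\PP$-name for a club in $\kappa$. In each of the following cases, there are $\alpha\in T$ and $q\le p$ in $Q_\beta$ such that $q$ forces $\alpha\in\dot C$.
\begin{enumerate}
\item $\beta$ is odd, $\beta\in\dom(p)$, $k^p_\beta<\theta$ and $k^p_\beta\npreceq j$.
\item $\beta$ is even, $\beta+1\in\dom(p)$ and $k^p_{\beta+1}=\theta$. Here we may also demand that $l^q_\beta(\alpha)=1$.
\item $\beta$ is even, $i\preceq j$, and $p$ forces that $\dot Y\s\kappa$ and $\dot Y\cap S_i$ is stationary. Here we may also demand that $l^q_\beta(\alpha)$ be a pair $(c,A)$ such that $q$ forces $c\s\dot Y$ and $A=\dot Y\cap\alpha$.
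\end{enumerate}
\end{thm}
\begin{proof} By the chain condition, we may assume that $\dot C$ is a nice $\PP_{\iota^*}$-name for an odd $\iota^*$ above $\beta+1$ and above $\dom(p)$. Extend $p$ by putting $(\theta,\emptyset,\dot C)$ at $\iota^*$. It now suffices to arrange that $\alpha\in d^q_{\iota^*}$.

We begin with a preparation for Case~(3).

\begin{claim}\label{insert} In Case~(3), for all $s\le p$ in $Q_\beta$ and $\varepsilon<\kappa$, there are $s'\le s$ in $Q_\beta$ and a nonempty closed set $u$ with $\min(u)>\varepsilon$ and $\max(u)\in S_i$ such that:
\begin{itemize}
\item $s'$ decides $\dot Y\cap\varepsilon$ and forces $\max(u)\in\dot Y$;
\item for every odd $\iota\in\dom(s)$, $u\s d^{s'}_\iota$ and $u$ is an $F^{s'}_\iota$-path.
\end{itemize}
\end{claim}
\begin{proof} By (Q1), it suffices to show that the conditions $s'$ admitting such a $u$ are dense below $s$. So let $H$ be any $\PP$-generic over $V$ with $s\in H$, and interpret $D_\iota$ and $F_\iota$ according to $H$. Fix $\eta<\kappa^+$ above $\dom(s)$. By Lemma~\ref{admissible}, in $V[H]$ there is an $F_\eta$-admissible club $D$ above $\varepsilon$ such that $\delta\in D_\iota$ and $b_\iota(\delta)\s b_\eta(\delta)$ for all $\delta\in D$ and all odd $\iota\in\dom(s)$. Pick $\xi\in D\cap S_i\cap\dot Y_H$ and an $F_\eta$-path $u\s D$ to $\xi$. By Lemma~\ref{basic}(2), $u$ is an $F_\iota$-path for each such $\iota$. As $H$ is ${<}\kappa$-directed, every strong enough $s'\in H$ is as required.
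\end{proof}

Fix a large regular $\chi$ and a well-ordering $<_\chi$ of $H_\chi$. Fix a club $E\s\kappa$ and an increasing continuous sequence $\langle M_\delta\mid\delta\in E\rangle$ of elementary submodels of $(H_\chi,\in,<_\chi)$ of size ${<}\kappa$ such that:
\begin{itemize}
\item $M_\delta\cap\kappa=\delta$;
\item $M_\delta$ contains $\PP$, $G$, $\beta$, $p$, the sequences $\vec S$, $\vec\A$, $\vec h$, and, in Case~(3), $i$ and $\dot Y$;
\item $\langle M_\varepsilon\mid\varepsilon\in E\cap(\delta+1)\rangle\in M_{\delta'}$ whenever $\delta<\delta'$ are in $E$.
\end{itemize}
Note that $h_\iota[\delta]=M_\delta\cap\iota$ for every nonzero $\iota\in M_\delta\cap\kappa^+$.

By Lemma~\ref{admissible}, fix an $F_\beta$-admissible club $D\s\acc(E)$. Pick $\alpha\in T\cap\acc(D)$. By Lemma~\ref{basic}(4), fix an $F_\beta$-path $e\s D$ to $\alpha$ with $\alpha\in\acc(e)$. For $\delta\in e\cap\alpha$, let $\delta'$ denote the next element of $e$.

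By recursion on $\delta\in e\cap\alpha$, we define conditions $\bar p_\delta\le p_\delta$ in $Q_\beta$ and a closed set $u_\delta$.

$\br$ Let $p_\delta$ be the $<_\chi$-least condition in $Q_\beta$ that extends $p$ and all $\bar p_\zeta$ for $\zeta\in e\cap\delta$, and that satisfies:
\begin{itemize}
\item[$(*)_\delta$] $\dom(p_\delta)\setminus\beta=M_\delta\cap[\beta,\kappa^+)$. At each even coordinate in this set, the function has domain $\delta+1$ and value $0$ at $\delta$. At each odd one, the closed set has maximum $\delta$.
\end{itemize}

$\br$ In Cases (1) and (2), let $\bar p_\delta:=p_\delta$ and $u_\delta:=\emptyset$. In Case~(3), let $\varepsilon>\delta$ be least such that
$$(e\cap(\delta+1))\cup\bigcup\{u_\zeta\mid\zeta\in e\cap\delta\}\in\A_\varepsilon,$$
and let $(\bar p_\delta,u_\delta)$ be the $<_\chi$-least pair given by Claim~\ref{insert} for $p_\delta$ and $\varepsilon$.

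By (P2), $e\cap(\delta+1)\in\A_{\delta'}\s M_{\delta'}$. So, as long as the recursion succeeds through stage $\delta$, its outcome up to and including that stage is definable from elements of $M_{\delta'}$, and therefore belongs to $M_{\delta'}$. In particular, $\bar p_\delta\in M_{\delta'}$, and $u_\delta$ is a bounded subset of the interval $(\delta,\delta')$.

\begin{claim}\label{exists} The condition $p_\delta$ exists for every $\delta\in e\cap\alpha$.
\end{claim}
\begin{proof} We first find a decreasing sequence $\vec p$ in $Q_\beta$ below $p$ that converges to $\delta$ above $\beta$, with $a=M_\delta\cap[\beta,\kappa^+)$, such that each $\bar p_\zeta$, $\zeta\in e\cap\delta$, is extended by one of its terms.

$\br$ If $\delta\in\acc(e)$, take $\vec p:=\langle p_\zeta\mid\zeta\in e\cap\delta\rangle$.

$\br$ If $\delta\in\nacc(e)$, then $\cf(\delta)=\omega$ and $\delta\in\acc(E)$, so fix $\langle\varepsilon_n\mid n<\omega\rangle$ in $E$ increasing to $\delta$. Let $s_0:=p$ if $\delta=\min(e)$, and $s_0:=\bar p_{\max(e\cap\delta)}$ otherwise. In both cases $s_0\in M_\delta$. By Lemma~\ref{clean}(1), (Q1) and elementarity, choose $s_{n+1}\le s_n$ in $Q_\beta\cap M_\delta$ that is clean at an ordinal above $\varepsilon_n$ and has $M_{\varepsilon_n}\cap\kappa^+\s\dom(s_{n+1})$. Take $\vec p:=\langle s_n\mid n<\omega\rangle$.

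By (Q2) and genericity, $\vec p\in V$ and it has a base in $G_\beta$. Let $q$ be the limit with such a base and with all marks equal to $0$. We verify the hypotheses of Lemma~\ref{limitlemma}; then $q$ lies in $Q_\beta$ and satisfies $(*)_\delta$.

Let $\iota\in a$ be odd, and let $\zeta_\iota$ be the least $\zeta\in e$ with $\iota\in M_\zeta$. By continuity, $\zeta_\iota\in\nacc(e)$. Consider $\zeta\in e\cap[\zeta_\iota,\delta]$. We have $h_\iota[\zeta]=M_\zeta\cap\iota$ and $h_\beta[\zeta]=M_\zeta\cap\beta$. At the even coordinates in $M_\zeta\cap\beta$, the mark of $q$ at $\zeta$ is the generic one. At those in $M_\zeta\cap[\beta,\iota)$, it is $0$. Together with $(*)_\zeta$, this gives
\begin{equation}\label{frames}
\zeta\in d^q_\iota\quad\text{and}\quad F^q_\iota(\zeta)\s F_\beta(\zeta)\cup\{0\}.
\end{equation}
By (P5), $e$ includes an $F_\beta$-path $\tilde e$ to $\delta$. By Lemma~\ref{basic}(1) and (2), $\tilde e\setminus\zeta_\iota$ is an $F^q_\iota$-path to $\delta$, and it is included in $d^q_\iota$. This proves (i).

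If $\iota>\beta$, then $\iota-1\in a$ and $l^q_{\iota-1}(\delta)=0$, so (ii) holds. If $\iota=\beta$, we are in Case~(1). Suppose that $l^q_{\beta-1}(\delta)=1$. Then $1\in F_\beta(\delta)$, so $\delta\trianglelefteq\alpha$ by (P4). Since $\alpha\in S_j$ and $k^p_\beta\npreceq j$, we get $\delta\notin S_{k^p_\beta}$. So (ii) holds in this case as well.
\end{proof}

The sequence $\langle p_\delta\mid\delta\in e\cap\alpha\rangle$ converges to $\alpha$ above $\beta$, with $a=M_\alpha\cap[\beta,\kappa^+)$. Let $q$ be its limit with a base in $G_\beta$ and with the following marks. In Case~(1), all marks are $0$. In Cases (2) and (3), all marks are $0$ except for $m_\beta$. In Case~(2), $m_\beta:=1$. In Case~(3), $m_\beta:=(c,A)$, where
$$c:=\{\max(u_\delta)\mid\delta\in e\cap\alpha\},\qquad A:=\{\xi<\alpha\mid\text{some }p_\delta\text{ forces }\xi\in\dot Y\}.$$
Note that $c$ is cofinal in $\alpha$. If $q$ is a lower bound for the sequence, then it has all the required properties. So it remains to check the hypotheses of Lemma~\ref{limitlemma}.

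Hypothesis (ii) is verified as in Claim~\ref{exists}. The only new situation is $\iota=\beta+1$ in Case~(2), and there $S_{k^q_\iota}=\emptyset$. For (i), put $e^*:=e\cup\bigcup\{u_\delta\mid\delta\in e\cap\alpha\}$.

\begin{claim} For every odd $\iota\in a$, $e^*\setminus\zeta_\iota$ is an $F^q_\iota$-path to $\alpha$ included in $d^q_\iota$.
\end{claim}
\begin{proof} Here $\zeta_\iota<\alpha$ is defined as before. Formula \eqref{frames} holds for all $\zeta\in e\cap[\zeta_\iota,\alpha)$, and $F^q_\iota(\alpha)$ is included in $F_\beta(\alpha)\cup\{0\}$ together with the special mark $m_\beta$, if there is one. For $\delta\in e\cap[\zeta_\iota,\alpha)$ we have $\iota\in\dom(p_\delta)$, so that $u_\delta$ is either empty or an $F^q_\iota$-path included in $d^q_\iota$. Thus $e^*\setminus\zeta_\iota\s d^q_\iota$.

Each $u_\delta$ is a closed and bounded subset of $(\delta,\delta')$. Hence $e^*$ is closed, and $\nacc(e^*)$ is the union of $\nacc(e)$ and the sets $\nacc(u_\delta)$. As $\alpha\in\acc(e)$, (P1) follows.

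We verify (P2) for $e^*$; it then passes to the tail. For a point of $u_\delta$, use that $e^*\cap(\delta+1)\in\A_{\min(u_\delta)}$, that $u_\delta$ satisfies (P2), and the closure properties of $\vec\A$. For a point of the form $\delta'$, use that $e^*\cap\delta'\in M_{\delta'}$. The case of $\min(e)$ is trivial. For points of $\acc(e)$, (P2) follows from the case of the points $\delta'$, because $\vec\A$ is increasing.

(P3) holds at points of $u_\delta$ because $u_\delta$ is a path. At points of $e$ it holds because $e$ is an $F_\beta$-path and, in Case~(3), $c\s e^*$.

For (P4), suppose that $1\in F^q_\iota(\zeta)$. If $\zeta=\alpha$, then $\zeta\trianglelefteq\alpha$ by reflexivity. If $\zeta\in e\cap\alpha$, then $1\in F_\beta(\zeta)$, so again $\zeta\trianglelefteq\alpha$. If $\zeta\in u_\delta$, then $\zeta\trianglelefteq\max(u_\delta)$, and $\max(u_\delta)\trianglelefteq\alpha$ since $i\preceq j$. So $\zeta\trianglelefteq\alpha$ by transitivity.

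Finally, (P5) holds at points of $u_\delta$ because $u_\delta$ is a path. At points of $e\cap[\zeta_\iota,\alpha)$ it is witnessed by tails of the $F_\beta$-paths included in $e$, as in Claim~\ref{exists}.
\end{proof}

Thus $q$ is a condition in $Q_\beta$ extending every $p_\delta$, and $\alpha\in d^q_{\iota^*}$.
\end{proof}

\section{Reflection and non-reduction}\label{secapp}

We continue to work in $V[G]$. Names for clubs are always chosen so that every condition forces them to be clubs.

\begin{lemma}\label{positive} Let $X,T\s\kappa$ be stationary. If for every $i\in\sigma(X)$ there is $j\in\sigma(T)$ with $i\preceq j$, then $X$ $\mathfrak f$-reflects with $\diamondsuit$ to $T$.
\end{lemma}
\begin{proof} Fix a nonzero even $\beta<\kappa^+$ such that $T$ has a $\PP_\beta$-name $\dot T$. Let $T'$ be the set of $\alpha\in T$ for which $l^G_\beta(\alpha)$ is a pair, and denote this pair by $(c_\alpha,A_\alpha)$. Let $\mathcal F_\alpha$ be the filter over $\alpha$ generated by the tails of $c_\alpha$.

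Any club $C$ includes an $F_{\beta+1}$-admissible club $D$. For $\alpha\in D\cap T'$, we have $(c_\alpha,A_\alpha)\in F_{\beta+1}(\alpha)$. So, by (P3), a tail of $c_\alpha$ is included in $D$, and $C\cap\alpha\in\mathcal F_\alpha$.

It now suffices to show that, for every stationary $Y\s X$, the set
$$R:=\{\alpha\in T'\mid c_\alpha\s Y\ \&\ A_\alpha=Y\cap\alpha\}$$
is stationary. Pick $i\in\sigma(Y)$ and $j\in\sigma(T)$ with $i\preceq j$. Let $\dot Y$ be a name for $Y$, and let $\dot R$ be the name for $R$ derived from $\dot T$ and $\dot Y$. If $R$ is nonstationary, then there are $p\in G$ and a name $\dot C$ for a club such that $p$ forces that $\dot Y\s\kappa$, that $\dot Y\cap S_i$ is stationary, and that $\dot C\cap\dot R=\emptyset$. Apply Theorem~\ref{rebuild}(3) to $T\cap S_j$, obtaining $\alpha$ and $q$. Since $\alpha\in T$, we may strengthen $q\rest\beta$ within $G_\beta$ to force $\alpha\in\dot T$. The resulting extension of $p$ forces $\alpha\in\dot C\cap\dot R$. This is a contradiction.
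\end{proof}

\begin{lemma}\label{negative} Let $X,T\s\kappa$ be stationary. If there is $k\in\sigma(X)$ such that $k\npreceq j$ for all $j\in\sigma(T)$, then ${=^2_X}\nredM{=_T}$.
\end{lemma}
\begin{proof} Suppose otherwise. By Theorem~\ref{lip}, there is a $1$-Lipschitz reduction $f$ of $=^2_X$ to $=_T$. It is induced by a map $\bar f:2^{<\kappa}\to\kappa^{<\kappa}$, and we also write $f$ for the map that $\bar f$ induces in any other model with the same $2^{<\kappa}$. Fix $\gamma<\kappa^+$ such that $X$, $T$ and $\bar f$ have $\PP_\gamma$-names, and use these names below. For $Y\s\kappa$, put
$$R(Y):=\{\alpha\in T\mid f(\chi_Y)(\alpha)\neq f(\chi_\emptyset)(\alpha)\}.$$
Fix $p\in G$ forcing that $R(Y)$ is nonstationary for every nonstationary $Y$. By genericity, there is an even $\beta>\gamma$ with $\dom(p)\s\beta$ and $k^G_{\beta+1}=\theta$. Let
$$Y:=\{\alpha\in X\cap S_k\mid l^G_\beta(\alpha)=1\}.$$
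This definition provides $\PP_{\beta+1}$-names $\dot Y$ and $\dot R$ for $Y$ and $R(Y)$.

\begin{claim} $Y$ is stationary.
\end{claim}
\begin{proof} Otherwise, some $p^*\in G$ with $\beta+1\in\dom(p^*)$ forces that a club $\dot C$ is disjoint from $\dot Y$. Apply Theorem~\ref{rebuild}(2) to $p^*$ and $X\cap S_k$, obtaining $\alpha$ and $q$. Strengthen $q\rest\beta$ within $G_\beta$ to force that $\alpha$ is in $X$. The resulting extension of $p^*$ forces $\alpha\in\dot C\cap\dot Y$, which is absurd.
\end{proof}

As $f$ is a reduction and $Y\s X$, the set $R(Y)$ is stationary. Pick $j\in\sigma(R(Y))$. Then $j\in\sigma(T)$, so $k\npreceq j$.

Now let $p'$ be the extension of $p$ obtained by putting $(k,\emptyset,\check\kappa)$ at the coordinate $\beta+1$. This condition is not in $G$, but it is in $Q_{\beta+1}$. By Clause~(2d) of Definition~\ref{poset}, it forces that the club added at $\beta+1$ is disjoint from $\dot Y$. Since $p'\le p$, there is a name $\dot C$ for a club such that $p'$ forces $\dot C\cap\dot R=\emptyset$.

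Apply Theorem~\ref{rebuild}(1) to $\beta+1$, $p'$ and $R(Y)\cap S_j$. We obtain $\alpha\in R(Y)$ and $q\le p'$ in $Q_{\beta+1}$ forcing $\alpha\in\dot C$. Strengthen $q\rest(\beta+1)$ within $G_{\beta+1}$ to force $\alpha\in\dot R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A] The preservation properties of $\PP$ were established in Section~\ref{secposet}. Lemma~\ref{positive} gives $(1)\Rightarrow(2)$, and Lemma~\ref{negative} gives $(6)\Rightarrow(1)$. The implication $(2)\Rightarrow(3)$ is trivial. Fact~\ref{fmr} gives $(2)\Rightarrow(4)$ and, after restricting the reduction to $2^\kappa$, also $(3)\Rightarrow(6)$. A map witnessing (4) witnesses (5), and the restriction to $2^\kappa$ of a map witnessing (5) witnesses (6).
\end{proof}

\begin{proof}[Proof of Theorem~B] For $\mu\in\reg(\kappa)$, consider the stationary set $\{\alpha<\kappa\mid\cf(\alpha)=\mu<\alpha\}$. If the remaining ordinals form a nonstationary set, add them to the piece of $\omega$. Otherwise, let them form one more piece, incomparable with the others. By Fodor's lemma, this is a stationary partition. Each $\kappa\cap\cof(\mu)$ agrees with the piece of $\mu$ modulo a nonstationary set, and cofinalities are preserved. Now apply Theorem~A.
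\end{proof}

\begin{question}[{Asper\'o--Hyttinen--Kulikov--Moreno, \cite[Question~2.12]{AHKM}}]
Can it be that ${=_{\kappa\cap\cof(\mu)}}\redB{=^2_{\kappa\cap\cof(\nu)}}$ and ${=^2_{\kappa\cap\cof(\nu)}}\nredB{=_{\kappa\cap\cof(\mu)}}$ for all $\mu<\nu$ in $\reg(\kappa)$?
\end{question}

Theorem~B, applied to the usual ordering, gives a positive answer.

\begin{cor} For every uncountable $\kappa=\kappa^{<\kappa}$, there is a cofinality-preserving extension in which, for all $\mu<\nu$ in $\reg(\kappa)$,
\[{=_{\kappa\cap\cof(\mu)}}\redO{=^2_{\kappa\cap\cof(\nu)}}\quad\text{and}\quad{=^2_{\kappa\cap\cof(\nu)}}\nredM{=_{\kappa\cap\cof(\mu)}}.\]
\end{cor}

\begin{proof}[Proof of Theorem~C] Write the given order as $(\theta,\preceq)$. Split $\kappa$ into $\theta$ many stationary sets. If $\theta=\kappa$, move the complement of their diagonal union into the first piece, so that the partition is stationary. In the extension of Theorem~A, assign to $S\s\kappa$ the downward closure of $\sigma(S)$.

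For stationary sets, Borel reducibility lies between Clauses (5) and (6), so it corresponds to inclusion of the assigned sets. The nonstationary sets are assigned $\emptyset$; they give the relation with a single class, which is strictly below all the others. Every downward closed $I\s\theta$ is assigned to $\bigcup_{i\in I}S_i$. The last assertion follows from Birkhoff's representation theorem for finite distributive lattices.
\end{proof}

In any model, the degree of $=_{X\cup Y}$ is the join of the degrees of $=_X$ and $=_Y$, as one sees by combining two reductions with a pairing function on $\kappa$. All the structures realized above are distributive, and we do not know whether this is unavoidable.

\begin{question} Can the Borel-reducibility degrees of the relations $=_S$, $S\s\kappa$, form a finite lattice that is not distributive?
\end{question}

\end{document}
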